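# Dense representations of the Borel subalgebra of $U_q(\widehat{\mathfrak{sl}}_2)$ and their $T$–$Q$ relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi and Weston obtained a generalized $T$–$Q$ relation from modules over the Borel subalgebra of $U_q(\widehat{\mathfrak{sl}}_2)$ that have one-dimensional weight spaces and no highest or lowest weight. We classify the simple weight modules with arbitrary finite multiplicities. Those without a highest or lowest weight are tensor products of a Rossi–Weston module and a finite-dimensional module, subject to a coprimality condition. We determine all $T$–$Q$ relations among their classes and give the higher-spin relations explicitly. We attach to all these modules finite, mutually commuting $Q$-operators. For the six-vertex model, the central block of the general Rossi–Weston operator becomes a product of two Baxter matrices.

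## 1. Introduction

### 1.1 Setting

Let $q\in\mathbb C^\times$ not be a root of unity. Fix $q^{1/2}$, and put $p=q^2$ and $\kappa=q-q^{-1}$. Let $\widehat U$ be $U_q'(\widehat{\mathfrak{sl}}_2)$ at level zero, with a square root $K$ of $t_1=t_0^{-1}$ adjoined. Let $U$ be the Borel subalgebra, generated by $e_0,e_1,K^{\pm1}$. Thus $Ke_1=qe_1K$, $Ke_0=q^{-1}e_0K$, and
$$\Delta e_1=e_1\otimes1+K^2\otimes e_1,\qquad \Delta e_0=e_0\otimes1+K^{-2}\otimes e_0,\qquad \Delta K=K\otimes K.$$
Adjoining $K$ is harmless: on a simple module with $t_1$ diagonalizable, $K$ exists and is unique up to sign.

A *weight module* $N$ is a direct sum of **finite-dimensional** eigenspaces $N_\mu$ of $K$. It is *dense* if $e_0$ and $e_1$ act bijectively. Let $\mathcal D$ be the category of weight $U$-modules on which $e_1$ is bijective and whose weights lie in finitely many cosets of $q^{\mathbb Z}$. This category is abelian, its objects have finite length, and it is stable under tensoring with finite-dimensional modules. We call its simple objects *$\mathcal D$-simple*.

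Finite-dimensional $\widehat U$-modules are assumed to have weights in $q^{\mathbb Z/2}$, and $\mathsf R$ denotes their Grothendieck ring. The module $V_w$ has basis $v_0,v_1$, with $K=\mathrm{diag}(q^{1/2},q^{-1/2})$, $e_1v_1=v_0$ and $e_0v_0=wv_1$. For $P(u)=\prod_{i=1}^n(1-w_iu)$ with $w_i\ne0$, let $V(P)$ be the simple subquotient of $V_{w_1}\otimes\dots\otimes V_{w_n}$ containing the weight $q^{n/2}$.

Let $\theta=(s;\xi,\eta;z,z')$, where $s\in\mathbb C^\times/q^{\mathbb Z}$, the pair $z,z'\in\mathbb C$ is unordered, and $zz'=\xi\eta$. Define $M_\theta\in\mathcal D$, with basis $|\mu\rangle$ for $\mu\in sq^{\mathbb Z}$, by
$$K|\mu\rangle=\mu|\mu\rangle,\qquad e_1|\mu\rangle=|q\mu\rangle,\qquad \kappa^2e_0|\mu\rangle=(z+z'+\xi\mu^2+\eta\mu^{-2})\,|q^{-1}\mu\rangle .$$
Put $\chi_\theta(u)=(1-zu)(1-z'u)$. For $z\neq0$, this is the module $M(z,\underline s)$ of Rossi and Weston [RW], with $\underline s=(s^2,\ \eta s^{-2}\kappa^{-2},\ \xi s^2\kappa^{-2})$.

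### 1.2 Previous results

The main result of [RW] is its Proposition 2.2. For $z\ne0$ it gives exact sequences which imply
$$[M_\theta\otimes V_z]=[V_z\otimes M_\theta]=[M_{\theta^+}]+[M_{\theta^-}],\qquad \theta^\pm=(q^{\pm1/2}s;\,q^{\pm1}\xi,q^{\pm1}\eta;\,p^{\pm1}z,z').\tag{1}$$
Their $T$–$Q$ relation follows by taking a formal, divergent trace. They conjecture that it survives when the divergent constant is replaced by a number. They also observe that their general $Q$-operators do not commute. Korff [Ko] addressed convergence with a twist and proposed a formula for the eigenvalues, which he proved for up to three Bethe roots.

For highest weight modules the theory is well developed. Hernandez and Jimbo [HJ] classified the simple objects of category $\mathcal O$. Frenkel and Hernandez [FH], extending [BLZ], proved Baxter relations and commutativity there. See [HN] for recent work. Dense modules lie outside category $\mathcal O$.

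For dense modules, the best results I know are the following.

- Liu [Li] constructs multiplicity-free modules over quantum affine algebras.
- For the Yangian $Y(\mathfrak{sl}_2)$, Zhou, Tan and Xia [ZTX] classify the simple weight modules that have a one-dimensional weight space. They also decide when the tensor product of such a dense module with a two-dimensional module is simple.
- Classifications with arbitrary finite multiplicities exist for simple Lie algebras [Ma], current algebras [BLL], and quantum groups of finite type other than $G_2$ [Pe].

### 1.3 New results

**Theorem 1 (classification).**

(a) A simple weight $U$-module has a highest weight, has a lowest weight, or is dense.

(b) $M_\theta\otimes V(P)$ is $\mathcal D$-simple if and only if $\chi_\theta$ and $P$ are coprime. Every $\mathcal D$-simple module is isomorphic to $M_\theta\otimes V(P)$ for exactly one coprime pair $(\theta,P)$.

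(c) The dense simple $U$-modules are exactly the modules in (b) for which $z+z'+\xi\mu^2+\eta\mu^{-2}\neq0$ for all $\mu\in sq^{\mathbb Z}$.

(d) The dense simple $\widehat U$-modules are exactly the modules in (c) for which $M_\theta$ is an evaluation module.

The first two cases in (a) are classified by [HJ] and the symmetry $e_0\leftrightarrow e_1$, $K\leftrightarrow K^{-1}$. So Theorem 1 completes the classification of simple weight $U$-modules.

Write $x<y$ if $y\in p^{\mathbb Z_{>0}}x$. For $y=p^{n+1}x$, let $W(x,y)=V\big(\prod_{i=1}^n(1-p^ixu)\big)$. This is the spin $n/2$ evaluation module with parameter $q^{n+1}x$. Put $W(x,x)=0$. Given $\theta$, let $M(p^iz,p^jz')$ denote the module with parameters $(q^{(i+j)/2}s;\,q^{i+j}\xi,q^{i+j}\eta;\,p^iz,p^jz')$, where $j=0$ if $z'=0$.

**Theorem 2 (all $T$–$Q$ relations).**

(a) The left and right actions of $\mathsf R$ on the Grothendieck group $K_0(\mathcal D)$ agree. This $\mathsf R$-module is generated by the $[M_\theta]$, and (1) is a complete set of defining relations.

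(b) Let $x<y$ and $\Sigma=\{t:x<t<y\}$. If $z,z'\notin\Sigma$, then $M_\theta\otimes W(x,y)$ is $\mathcal D$-simple. If $z\in\Sigma$ and $z'\notin\Sigma$, its composition factors in $\mathcal D$ are
$$M(x,z')\otimes W(z,y),\qquad M(y,z')\otimes W(x,z).$$
If $z\le z'$ both lie in $\Sigma$, they are
$$M(x,z)\otimes W(z',y),\qquad M(y,z')\otimes W(x,z),\qquad M(x,y)\otimes W(z,z'),$$
the last being absent when $z=z'$.

Relation (1) is the spin $1/2$ case of (b).

We show in §7 that, for $N\in\mathcal D$ and $E\in U$, the trace of the block $N_\mu\to N_\mu$ of $E$ is a Laurent polynomial in $\mu$ on each coset of $q^{\mathbb Z}$. Let $\tau_N(E)$ be the sum, over the cosets, of the constant terms.

Let the quantum space $H$ be any finite-dimensional $\widehat U$-module. Let $\mathcal R_H(u)\in(U\otimes\operatorname{End}H)[[u]]$ be the image of the universal $R$-matrix $\mathcal R$, with $f_0$ rescaled by $u$. For $k\in\mathbb Z$ and finite-dimensional $V$, put
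$$Q_N^{(k)}=(\tau_N\otimes\mathrm{id})\big(K^{-k}\mathcal R_H(u)\big),\qquad T_V^{(k)}=(\operatorname{Tr}_V\otimes\mathrm{id})\big(K^{-k}\mathcal R_H(u)\big).$$
The case $k=0$ is the periodic, untwisted model.

**Theorem 3 (commuting $Q$-operators).** For all $N,N'\in\mathcal D$ and all $V,H,k$,
$$T_V^{(k)}Q_N^{(k)}=Q_N^{(k)}T_V^{(k)}=\sum_{S\ \mathcal D\text{-simple}}[N\otimes V:S]\;Q_S^{(k)},\qquad [Q_N^{(k)},Q_{N'}^{(k)}]=0 .$$

In §8 we deduce the conjecture of [RW] and the factorization into Baxter matrices.

The proof of Theorem 1 uses a Gauss decomposition in the manner of Ding and Frenkel [DF]. We pivot on an *off-diagonal* entry of the Lax matrix, in the spirit of Sklyanin's separation of variables. This gives a highest weight theory for modules that have no highest weight. The use of polynomial trace functions follows Mathieu [Ma].

## 2. Standard facts

**Finite-dimensional modules** ([CP], [FR], [HJ, §3]). The $V(P)$ are all the simple finite-dimensional $\widehat U$-modules, and they remain simple over $U$. The ring $\mathsf R$ is the polynomial ring in the $[V_w]$. We have
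$$\prod_{i=1}^n[V_{w_i}]=[V(P)]+\big(\text{classes }[V(P')]\text{ with }\deg P'<n\big).\tag{2}$$
For $x<y$, omitting brackets,
$$W(x,y)V_y=W(x,py)+W(x,y/p),\qquad W(x,y)V_x=W(x/p,y)+W(px,y).\tag{3}$$

**The Lax matrix.** We use the conventions of [RW], so $(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23}$ and $(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}$. Write
$$L(u)=\mathcal R_{V_1}(u)=\begin{pmatrix}a(u)&b(u)\\c(u)&d(u)\end{pmatrix}.$$
Then
$$a(0)=K^{-1},\qquad d(0)=K,\qquad c(0)=-\kappa e_1K^{-1},\qquad b(u)=-\kappa ue_0K+O(u^2).$$
The entries $a,d$ preserve weights, $c$ multiplies them by $q$, and $b$ multiplies them by $q^{-1}$. On a tensor product, $L$ acts as the matrix product of the two Lax matrices.

The Yang–Baxter equation reads $L_1(u)L_2(v)R=RL_2(v)L_1(u)$, where
$$R=(q^{-1}u-qv)\oplus\begin{pmatrix}u-v&-\kappa u\\-\kappa v&u-v\end{pmatrix}\oplus(q^{-1}u-qv).$$
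Its entries show that each of $a,c,d$ commutes with itself at different arguments, and that
$$(u-v)\,a(u)c(v)=(qu-q^{-1}v)\,c(v)a(u)-\kappa u\,c(u)a(v),\tag{4}$$
$$(u-v)\,c(v)d(u)=(qu-q^{-1}v)\,d(u)c(v)-\kappa u\,d(v)c(u),\tag{5}$$
$$(u-v)[a(u),d(v)]=\kappa\big(v\,b(u)c(v)-u\,b(v)c(u)\big),\tag{6}$$
$$(u-v)[c(u),b(v)]=\kappa v\big(d(u)a(v)-d(v)a(u)\big).\tag{7}$$
The quantum determinant $D(u)=d(u)a(pu)-q\,b(u)c(pu)$ equals $1$, because $v_0^*\otimes v_1^*-q\,v_1^*\otimes v_0^*$ is an invariant form on $V_w\otimes V_{pw}$.

On $M_\theta$, the matrix $L(u)$ equals, up to a scalar in $1+u\mathbb C[[u]]$,
$$L_\theta(u)=\begin{pmatrix}K^{-1}+p\xi uK&-\kappa ue_0K\\-\kappa e_1K^{-1}&K+\eta uK^{-1}\end{pmatrix}.\tag{8}$$
This is [RW, §4.1] for generic $\theta$, and it extends to all $\theta$ by polynomial dependence on the parameters. Direct computation shows that the quantum determinant of $L_\theta$ is $\chi_\theta(pu)$. It also shows that $L_\theta(u)$ has determinant $q\chi_\theta(u)$ on each plane spanned by $|\mu\rangle\otimes v_0$ and $|q\mu\rangle\otimes v_1$.

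For $y=p^{n+1}x$ and $w=q^{n+1}x$, the explicit action on evaluation modules gives:
$$W(x,y)\text{ is the subquotient of }M_{(q^{n/2};\,-w/q,\,-qw;\,x,\,y)}\text{ with weights }q^{-n/2},\dots,q^{n/2}.\tag{9}$$
In particular, (8) with $\xi=-w/q$ and $\eta=-qw$ gives a normalized Lax matrix $L_w(u)$ on $V_w$.

## 3. A symmetrization lemma

For elements $Z_0,Z_1,\dots$ of an algebra, define $Z[f]$ linearly in $f\in\mathbb C[x_1,\dots,x_n]$ by $Z[x_1^{k_1}\cdots x_n^{k_n}]=Z_{k_1}\cdots Z_{k_n}$.

**Lemma 4.** Let $\sigma\in\{p,p^{-1}\}$. Suppose that $[h_r,Z_k]=Z_{k+r}$ for $r\geq1$, and that
$$Z_{k+1}Z_l+Z_{l+1}Z_k=\sigma\,(Z_kZ_{l+1}+Z_lZ_{k+1}).\tag{10}$$
Then $Z[f]$ is a linear combination of elements $\operatorname{ad}h_{r_1}\cdots\operatorname{ad}h_{r_j}(Z_0^n)$. If $f(0)=0$, only terms with $j\ge1$ are needed.

*Proof.* Let $\partial_i$ be the divided difference in $x_i,x_{i+1}$. The Demazure–Lusztig operators $T_i=1-(x_i-\sigma x_{i+1})\partial_i$ preserve degree. They satisfy the braid relations and $(T_i-1)(T_i+\sigma)=0$ [Lu]. Since $\partial_if$ is symmetric in $x_i,x_{i+1}$, (10) gives $Z[T_if]=Z[f]$. Hence $Z[f]=Z[f']$, where
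$$f'=\Big(\sum_{w\in S_n}\sigma^{-\ell(w)}\Big)^{-1}\sum_{w\in S_n}\sigma^{-\ell(w)}T_wf .$$
The denominator is nonzero because $\sigma$ is not a root of unity. We have $T_if'=f'$ for all $i$, so $f'$ is symmetric and is a polynomial in the power sums. Finally, $[h_r,Z[g]]=Z[(x_1^r+\dots+x_n^r)g]$. ∎

**Proof of Theorem 1(a).** The Serre relation gives $e_1^{n+2}e_0\in Ue_1^n$. So the vectors killed by a power of $e_1$ form a submodule.

Suppose that $e_1$ is not injective on the simple module $N$. Choose $N_\lambda\ne0$ and $n$ with $e_1^nN_\lambda=0$. There is a triangular decomposition $U=U^-U^0U^+$, in which $U^-U^0$ does not raise weights and $U^+$ is generated by the Drinfeld generators $x_k^+$, $k\ge0$ [HJ, §2]. These satisfy the hypotheses of Lemma 4, with $x_0^+=e_1$ and weight-preserving $h_r$. So every product of $n$ of them kills $N_\lambda$, and $N=UN_\lambda$ has a highest weight.

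The same argument applies to $e_0$. If both operators are injective, all nonzero weight spaces have the same dimension, so both are bijective. ∎

## 4. Highest weight theory in $\mathcal D$

On $N\in\mathcal D$ the operator $\gamma=c(0)$ is invertible. Define
$$A(u)=c(u)^{-1}a(u),\qquad B(u)=d(u)c(u)^{-1},\qquad C(u)=\gamma^{-1}c(u)=\exp\sum_{r\ge1}\frac{1-p^r}{r}h_ru^r .$$
Subscripts on these series denote Taylor coefficients. For $k\geq 0$ put
$$X_k=p^{-k-1}\gamma A_{k+1}K^{-1},\qquad Y_k=p^{-k}B_{k+1}\gamma K,\qquad \Phi(u)=D(u/p)\,C(u/p)^{-1}C(u)^{-1}.$$
Here $D=1$. We display it because $X_k,Y_k,\Phi$ are then unchanged when $L$ is multiplied by a scalar in $1+u\mathbb C[[u]]$. The $h_r$ commute with each other and generate the same algebra as the coefficients of $\Phi$.

**Lemma 5.** The operators $X_k,Y_k,h_r$ commute with $K$ and $\gamma$. The $X_k$ satisfy (10) with $\sigma=p$, and the $Y_k$ satisfy it with $\sigma=p^{-1}$. Moreover,
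$$[h_r,X_k]=X_{k+r},\qquad[h_r,Y_k]=-Y_{k+r},\qquad X_kY_l-pY_lX_k=(1-p)\Phi_{k+l+2}.\tag{11}$$

*Proof.* Relation (4) gives
$$(u-v)A(u)c(v)=c(v)\big((qu-q^{-1}v)A(u)-\kappa uA(v)\big).\tag{12}$$
So $c(v)^{-1}A_kc(v)=qA_k+\kappa\sum_{l\ge1}A_{k+l}v^l$ for $k\ge1$. Similarly, (5) gives $c(v)B_kc(v)^{-1}=qB_k+\kappa\sum_{l\ge1}B_{k+l}v^l$.

At $v=0$ these say $A_k\gamma=q\gamma A_k$ and $\gamma B_k=qB_k\gamma$. Together with the weights of $A_k,B_k$ and $K\gamma=q\gamma K$, this proves the first assertion. For $f\in\mathbb C[x]$ we also obtain
$$C(v)^{-1}X[f]C(v)=X\Big[f\,\frac{1-vx}{1-pvx}\Big],\qquad C(v)Y[f]C(v)^{-1}=Y\Big[f\,\frac{1-vx}{1-pvx}\Big].\tag{13}$$
Taking logarithms gives the first two relations in (11).

By (12), the equality $a(u)a(v)=a(v)a(u)$ becomes
$$(qu-q^{-1}v)A(u)A(v)+(qv-q^{-1}u)A(v)A(u)=\kappa uA(v)^2+\kappa vA(u)^2 .$$
The coefficient of $u^{k+2}v^{l+2}$ gives (10) for $X$. The computation for $Y$ is the same with all products reversed.

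For the last relation, (4) at $v=pu$ gives $a(pu)c(pu)^{-1}=qA(u)$. So $D=1$ reads
$$\tilde b(u):=d(u)c(u)^{-1}a(u)=b(u)+\Gamma(u)c(u),\qquad \Gamma(u)=q^{-1}\gamma^{-2}\Phi(pu).\tag{14}$$
Apply (12), then (5) with $u,v$ exchanged, and then (12) again. The result is
$$\begin{aligned}(u-v)^2c(u)B(v)A(u)c(v)={}&(u-v)^2d(v)a(u)+\kappa^2uv\big(d(u)a(v)-d(v)a(u)\big)\\&+\kappa(u-v)\big(v\,\tilde b(u)c(v)-u\,c(u)\tilde b(v)\big).\end{aligned}$$
By (7), (14) and (6), the right side equals
$$(u-v)^2a(u)d(v)+\kappa(u-v)\big(v\Gamma(u)-u\Gamma(v)\big)c(u)c(v).$$
Since $a(u)d(v)=c(u)A(u)B(v)c(v)$, we get
$$(u-v)[A(u),B(v)]=\kappa\big(u\Gamma(v)-v\Gamma(u)\big).$$
Thus $[A_k,B_l]=-\kappa\Gamma_{k+l}$ for $k,l\ge1$. Finally,
$$X_kY_l-pY_lX_k=p^{-k-l-1}\gamma[A_{k+1},B_{l+1}]\gamma=(1-p)\Phi_{k+l+2}.\qquad∎$$

Let $\mathcal A$ be the abstract algebra generated by the $X_k,Y_k$ and commuting elements $h_r$, subject to (11). It is spanned by ordered products of a monomial in $Y$, a monomial in $h$ and a monomial in $X$.

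Suppose that $N\neq0$ has all its weights in $\lambda q^{\mathbb Z}$. Then $N=\bigoplus_j\gamma^jN_\lambda$, and $\mathcal A$ acts on the finite-dimensional space $N_\lambda$. By the definitions and (14), $L(u)$ is given by universal formulas in $K^{\pm1}$, $\gamma^{\pm1}$ and $\mathcal A$. The same therefore holds for $e_0,e_1$. So **$N$ is determined by $\lambda$ and the $\mathcal A$-module $N_\lambda$, and its subobjects in $\mathcal D$ correspond to the $\mathcal A$-submodules of $N_\lambda$.**

Call a nonzero $\omega\in N_\lambda$ *singular* if, for a scalar series $\varphi$ and a scalar $\xi_0$,
$$\Phi(u)\omega=\varphi(u)\omega,\qquad X[f]\omega=\xi_0f(0)\,\omega\quad(f\in\mathbb C[x]).$$
Call a nonzero $\omega^*\in N_\lambda^*$ *cosingular* if it is an eigenvector of $\Phi(u)$ and $\omega^*Y[f]=\eta_0f(0)\,\omega^*$ for a scalar $\eta_0$.

**Lemma 6.**

(a) Singular and cosingular vectors exist. Every sufficiently long product of operators $Y[f]$ with $f(0)=0$ vanishes on $N_\lambda$.

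(b) If $N$ is $\mathcal D$-simple, then $\omega^*(\omega)\ne0$ for any such vectors, and $(\lambda,\varphi,\xi_0,\eta_0)$ determines $N$.

*Proof.* (a) Let $\mathcal B\subset\operatorname{End}N_\lambda$ be generated by the $h_r$ and $X_k$. Let $J$ be the span of the elements $hX[f]$, where $h$ is a polynomial in the $h_r$ and $f$ is a polynomial in any number of variables with $f(0)=0$. This is an ideal of $\mathcal B$, and $\mathcal B/J$ is commutative.

By Lemma 4 and the identity $h[h_r,Z]=[h_r,hZ]$, every element of $J$ has trace zero. So $J$ is nil, and hence nilpotent. The subspace killed by $J$ is therefore nonzero, and a common eigenvector of $\mathcal B/J$ in it is singular. The argument for $Y$ is the same, with $-h_r$ in place of $h_r$.

(b) The space $N_\lambda=\mathcal A\omega$ is spanned by $Y$-monomials applied to $\omega$, so $\omega^*(\omega)\neq0$. Normalize this value to be $1$. On ordered products, the functional $E\mapsto\omega^*(E\omega)$ is determined by $\varphi,\xi_0,\eta_0$. By simplicity, the annihilator of $\omega$ is $\{E:\omega^*(\mathcal AE\omega)=0\}$, so it is determined too. ∎

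## 5. The possible highest weights

**Proposition 7.** Let $N$ be $\mathcal D$-simple. For a suitable singular vector and any cosingular vector,
$$\varphi(u)=\chi(u)\,\frac{P(u/p)}{P(u)},\qquad \varphi(u)=\xi_0\eta_0u^2+O(u)\quad(u\to\infty),$$
where $\chi$ and $P$ are coprime polynomials with constant term $1$.

*Proof.* The operator $X_0$ has finitely many eigenvalues, and $p$ is not a root of unity. So we may choose $\omega$ such that either $\xi_0=0$, or no singular vector has $X_0$-eigenvalue $p\xi_0$.

**Step 1: local currents.** We have $X[f]=f(\operatorname{ad}h_1)X_0$ and $Y[f]=f(-\operatorname{ad}h_1)Y_0$. So there is a nonzero polynomial $\nu$, with $\nu(0)=0$, such that $X[\nu f]=Y[\nu f]=0$ on $N_\lambda$ for all $f$.

Put $\psi(x)=x\Phi(1/x)$ and $\psi_0(x)=x\varphi(1/x)$. By (11), $X[f]Y[g]-pY[g]X[f]$ is $1-p$ times the coefficient of $x^{-1}$ in $fg\psi$. Hence $\nu\psi$ is a polynomial, and $\psi,\psi_0$ are rational.

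Let $f$ be a formal power series at $w\in\mathbb C$, and let $j=\operatorname{ord}_w\nu$. Choose a polynomial $\tilde f$ that is congruent to $f$ modulo $(x-w)^j$ and divisible by $\nu/(x-w)^j$. Put $X^w[f]=X[\tilde f]$ and $Y^w[f]=Y[\tilde f]$. If $w\neq0$, then $\tilde f(0)=0$. The residue theorem and (13) give
$$X^w[f]\,Y^{w'}[g]-p\,Y^{w'}[g]\,X^w[f]=\delta_{ww'}(1-p)\operatorname{Res}_w(fg\psi),\tag{15}$$
$$\psi(x)\,Y^w[g(y)]=Y^w\Big[g(y)\frac{x-py}{x-y/p}\Big]\psi(x).$$
The second formula is an identity of rational functions of $x$.

Given points $w_1,w_2,\dots$, define linear maps $\Omega_i:\mathbb C[[y_1-w_1,\dots,y_i-w_i]]\to N_\lambda$, each factoring through a finite jet, by
$$\Omega_0(1)=\omega,\qquad \Omega_i\big(g_1(y_1)\cdots g_i(y_i)\big)=Y^{w_i}[g_i]\cdots Y^{w_1}[g_1]\,\omega .$$
Then
$$\psi(x)\,\Omega_i(G)=\psi_0(x)\,\Omega_i\Big(G\prod_{j\le i}\frac{x-py_j}{x-y_j/p}\Big).\tag{16}$$

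**Step 2: the polynomial $P$.** There is a unique function $m:\mathbb C^\times\to\mathbb Z_{\ge0}$ such that $m(p^ix)=0$ for each $x$ and $i\gg0$, and
$$m(x)=\max\big(0,\ m(px)-\operatorname{ord}_x\psi_0\big).\tag{17}$$
We claim that $m$ has finite support. If not, there is a sequence $w_i=p^{1-i}w_1$ with $m(pw_1)=0$ and
$$m(w_i)=m(pw_i)-\operatorname{ord}_{w_i}\psi_0>0\qquad\text{for all }i\ge1.$$
Let $k_i$ be the least $k\geq0$ such that $\Omega_i$ kills all multiples of $(y_i-w_i)^k$. We make two observations.

*(i) If $\psi(x)\Omega_{i-1}(G)$ has a pole of order $k\ge1$ at $w_i$, then $k_i\ge k$.* The points $w_j$ are distinct and nonzero, so $X^{w_i}[1]$ kills $\Omega_{i-1}(G)$ by (15). Therefore
$$X^{w_i}[1]\;\Omega_i\big((y_i-w_i)^{k-1}G\big)=(1-p)\operatorname{Res}_{w_i}(x-w_i)^{k-1}\psi(x)\Omega_{i-1}(G)\neq0 .$$

*(ii) If $k_i\ge1$, then for some $G$ the order of $\psi(x)\Omega_i(G)$ at $w_{i+1}$ is $\operatorname{ord}_{w_{i+1}}\psi_0-k_i$.* Near $x=w_{i+1}$, $y_j=w_j$, the product in (16) is a unit times
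$$\frac1{x-y_i/p}=\sum_{l\ge0}\frac{p^{-l}(y_i-w_i)^l}{(x-w_{i+1})^{l+1}} .$$
The terms with $l\geq k_i$ are killed by $\Omega_i$. The resulting coefficient of $(x-w_{i+1})^{-k_i}$ is $\Omega_i\big((y_i-w_i)^{k_i-1}G\cdot\text{unit}\big)$, which is nonzero for some $G$.

Now $\psi(x)\omega$ has a pole of order $m(w_1)$ at $w_1$. By induction, (i) and (ii) give $k_i\ge m(w_i)>0$ for all $i$. So no $\Omega_i$ vanishes, contradicting Lemma 6(a). This proves the claim.

Put $P(u)=\prod_x(1-xu)^{m(x)}$ and $\chi(u)=\varphi(u)P(u)/P(u/p)$. The order of $\chi$ at $1/x$ is $\operatorname{ord}_x\psi_0+m(x)-m(px)$. By (17) this is nonnegative, and it is zero when $m(x)>0$. So $\chi$ is a polynomial coprime to $P$.

**Step 3: growth at infinity.** Let $t\ge0$ be minimal such that $x^{t+1}\psi_0(x)$ is regular at $0$, and let $\rho$ be its value there. Take all $w_i=0$, and put $\mathsf x=X^0[1]$ and $\mathsf y=Y^0[y^t]$. By (15) and (16),
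$$(\mathsf x-p^n\xi_0)\,\Omega_n(G)=(1-p)\sum_{i=1}^np^{n-i}\,\Omega_{n-1}\Big(\operatorname{Res}_{y_i=0}\psi_0(y_i)\,G\prod_{j<i}\frac{y_i-py_j}{y_i-y_j/p}\Big).$$
Here the fractions are expanded in $y_j/y_i$, and the remaining variables are renumbered in order.

If $G=(y_1\cdots y_n)^tG'$, the right side has the form $\Omega_{n-1}\big((y_1\cdots y_{n-1})^tG''\big)$ with $G''(0)=(1-p^n)\rho\,G'(0)$. Iterating,
$$\prod_{i=1}^n(\mathsf x-p^i\xi_0)\;\mathsf y^n\omega=\rho^n\prod_{i=1}^n(1-p^i)\;\omega.\tag{18}$$
If $t\ge1$, then $\rho\ne0$, while $\mathsf y$ is nilpotent by Lemma 6(a). This contradicts (18). So $t=0$, which means that $\varphi(u)=\rho u^2+O(u)$.

**Step 4: $\rho=\xi_0\eta_0$.** Suppose first that $\xi_0=0$, so that $\mathsf x\omega=0$. If $\rho\neq0$, then (18) gives $\mathsf x$ arbitrarily large Jordan blocks. So $\rho=0$.

Now suppose that $\xi_0\ne0$. For a power series $g$ at $0$, put
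$$\omega_g=Y^0[g]\omega-(\rho/\xi_0)\,g(0)\,\omega .$$
By (15), $X[f]\omega_g=p\xi_0f(0)\,\omega_g$. If $h_r\omega=\lambda_r\omega$, then $h_r\omega_g=\lambda_r\omega_g-\omega_{y^rg}$. So if the space of all $\omega_g$ were nonzero, it would contain a singular vector with $X_0$-eigenvalue $p\xi_0$. Our choice of $\omega$ excludes this. Thus $\omega_1=0$, and applying $\omega^*$ gives $\eta_0=\rho/\xi_0$. ∎

## 6. Proofs of Theorems 1 and 2

**Proposition 8.** Let $n=\deg P$, and suppose that $\chi_\theta$ and $P$ are coprime. Then $M_\theta\otimes V(P)\cong V(P)\otimes M_\theta$, and this module is $\mathcal D$-simple. In each weight space its singular and cosingular vectors are unique up to scalars, and
$$\varphi(u)=\chi_\theta(u)\frac{P(u/p)}{P(u)},\qquad\xi_0=q^{-n}\xi,\qquad\eta_0=q^{-n}\eta.\tag{19}$$

*Proof.* Write $M=M_\theta$, $V=V(P)$ and $\mathbb V=V_{w_1}\otimes\dots\otimes V_{w_n}$. Let $v_\pm\in V$ span the weight spaces of weight $q^{\pm n/2}$. We use the polynomial Lax matrices (8) and their products.

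*The spectrum of $C(u)$.* This paragraph does not use coprimality. Since $\Delta a=a\otimes a+b\otimes c$, the operator $Ka(u)$ is triangular on $\mathbb V$, with eigenvalues
$$\prod_{i\notin I}(1-pw_iu)\prod_{i\in I}(1-w_iu),\qquad I\subset\{1,\dots,n\}.\tag{20}$$
On $V$, the eigenvalue $P(pu)$ occurs exactly once, on $v_+$, and $P(u)$ occurs on $v_-$. On $M\otimes V$ we have $c=c_M\otimes a_V+d_M\otimes c_V$, where $c_M$ is independent of $u$ and $c_V$ raises weights. So on each weight space, $C(u)$ has the same eigenvalues and multiplicities as $Ka(u)$ has on $V$. Its generalized eigenspace for $P(pu)$ is $M\otimes v_+$.

*Singular vectors.* On $M\otimes v_+$ we have $\gamma A(u)=q^{-n/2}a_M(u)$ and $K=q^{n/2}K_M$. Also $D(u)=\chi_\theta(pu)P(u)P(p^2u)$. So the vectors $|\mu\rangle\otimes v_+$ are singular, with $\varphi$ and $\xi_0$ as in (19).

*Cosingular vectors.* Let $\pi:V\otimes M\to M$ take the coefficient of $v_-$. On $V\otimes M$ we have $c=c_V\otimes a_M+d_V\otimes c_M$ and $d=c_V\otimes b_M+d_V\otimes d_M$. Moreover $d_V(u)v_-=q^{-n/2}P(pu)v_-$. Hence
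$$\pi C(u)=P(pu)\,\pi,\qquad\pi B(u)\gamma=q^{-n/2}d_M(u)\,\pi .$$
So $\pi$ gives cosingular vectors of $V\otimes M$ with $\eta_0=q^{-n}\eta$.

*The isomorphism.* Let the $i$-th factor of $L_\theta(u/w_n)\cdots L_\theta(u/w_1)$ act on $M\otimes V_{w_i}$. This product is a scalar multiple of $\mathcal R_{\mathbb V}(u)$. It therefore preserves $M\otimes\mathbb V'$ for every $\widehat U$-submodule $\mathbb V'\subset\mathbb V$. At $u=1$, followed by the flip, it is a $U$-map $M\otimes\mathbb V\to\mathbb V\otimes M$. This map is bijective, because every $\chi_\theta(1/w_i)$ is nonzero. Since weight spaces are finite-dimensional, it induces $M\otimes V\cong V\otimes M$.

*Simplicity.* We use the usual argument combining cyclicity and cocyclicity. For a submodule $S\subset M\otimes V$, the coproduct formulas show that $\{v:M\otimes v\subset S\}$ is a $U$-submodule of $V$. So $M\otimes v_+$ generates $M\otimes V$.

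Likewise, for a nonzero submodule $S'\subset V\otimes M$, the set $\{f\in V^*:(f\otimes1)S'=0\}$ is a proper right $U$-submodule of $V^*$. It is therefore zero. So $\pi S'\neq0$, and $P(pu)$ is an eigenvalue of $C(u)$ on $S'$.

By the isomorphism, every nonzero subobject of $M\otimes V$ contains some $|\mu\rangle\otimes v_+$. Applying $e_1^{\pm1}$, it contains $M\otimes v_+$, so it is the whole module.

*Uniqueness.* By Lemma 6(b), all singular and cosingular vectors have the same $C(u)$-eigenvalue. This eigenvalue is $P(pu)$, which has multiplicity one in each weight space. ∎

**Proof of Theorem 1(b).** Let $N$ be $\mathcal D$-simple, with data as in Proposition 7, and let $n=\deg P$. Then $\chi=(1-zu)(1-z'u)$ with $zz'=p^n\xi_0\eta_0$. Put
$$\theta=(q^{-n/2}\lambda;\ q^n\xi_0,\ q^n\eta_0;\ z,z').$$
Proposition 8 and Lemma 6(b) give $N\cong M_\theta\otimes V(P)$.

By Proposition 8, the data (19) are invariants of the module. For a coprime pair, the multiplicity $m(x)$ of $1-xu$ in $P$ satisfies (17). So $\varphi$ determines $P$, and then (19) and the weights determine $\theta$.

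Now suppose that $(\theta,P)$ is not coprime and $\deg P=n$. Some $w_i$ equals $z$ or $z'$. By (1), (2) and induction on $n$:

$(\ast)$ Using only the relations (1), the class $[M_\theta][V(P)]$ can be rewritten as an integer combination of classes of coprime pairs $(\theta',P')$ with $\deg P'<n$.

If $M_\theta\otimes V(P)$ were $\mathcal D$-simple, it would be isomorphic to one of these modules. But it has two $C(u)$-eigenvalues whose ratio $P(pu)/P(u)$ tends to $p^n$ at infinity. By (20), all such ratios for $M_{\theta'}\otimes V(P')$ tend to $p^j$ with $|j|<n$. This is a contradiction. ∎

**Proof of Theorem 1(c).** A submodule of a dense module has constant multiplicities along each coset, so it is dense. Hence a dense module is simple if and only if it is $\mathcal D$-simple. By triangularity, $e_0$ is bijective on $M_\theta\otimes V(P)$ if and only if it is bijective on $M_\theta$. ∎

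**Proof of Theorem 1(d).** We adapt an argument from [HJ, §3]. Let $N$ be a weight $\widehat U$-module, and fix a sign. The Drinfeld generators $x_k^\pm|_{N_\mu}$, $k\in\mathbb Z$, span a finite-dimensional space. Commutation with a Cartan loop generator acts on it as the shift $k\mapsto k+1$, which is surjective and hence bijective. So the generators with $k\ge1$, which lie in $U$, already span this space.

Consequently every $U$-submodule of $N$ is a $\widehat U$-submodule. Applying this to graphs, every $U$-map between weight $\widehat U$-modules is a $\widehat U$-map.

If $N$ is dense and simple, then $N\cong M_\theta\otimes V(P)$ over $U$. The embedding $M_\theta\subset N\otimes V(P)^*$ makes $M_\theta$ a $\widehat U$-module, and the isomorphism is then $\widehat U$-linear. On $M_\theta$, the relations $[e_0,f_1]=[e_1,f_0]=0$ force $f_1$ and $f_0$ to be scalar multiples of $e_0$ and $e_1$ respectively. The relation $[e_0,f_0]=-[e_1,f_1]\ne0$ makes the two scalars equal and nonzero. So $M_\theta$ is an evaluation module. The converse follows from (c). ∎

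**Proof of Theorem 2.** (a) We have $[V_w\otimes M_\theta]=[M_\theta\otimes V_w]$ for every $w$, by either (1) or Proposition 8. By Theorem 1(b), the $[M_\theta]$ generate $K_0(\mathcal D)$ as a right $\mathsf R$-module. Since $\mathsf R$ is commutative, the two actions agree.

By $(\ast)$, the abstract $\mathsf R$-module defined by the relations (1) is spanned by coprime pairs. These map to a basis of $K_0(\mathcal D)$, so there are no further relations.

(b) Let $F$ take values in an $\mathsf R$-module and satisfy $F(t)V_t=F(pt)+F(t/p)$ for $x<t<y$. We claim that
$$F(z)W(x,y)=F(x)W(z,y)+F(y)W(x,z)\qquad(x\le z\le y).\tag{21}$$
This is trivial if $x=z$ or $y=z$, and it is the hypothesis if $(x,y)=(z/p,pz)$. Both sides obey the recursions (3) in $x$ and in $y$, so (21) follows by induction.

By (1), we may apply (21) to $F(t)=[M(t,z')]$. If $z'\in\Sigma$, we apply it again to $F(t)=[M(x,t)]$, with $z\le z'\le y$. This gives the stated terms. Each is a coprime pair, so each is $\mathcal D$-simple. ∎

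## 7. Proof of Theorem 3

For $E\in U$, the matrix element $\langle\mu|E|\mu\rangle$ on $M_\theta$ is a Laurent polynomial in $\mu$. Its coefficients are polynomials in $\xi,\eta,z+z'$ and do not depend on $s$. Next, for traces of diagonal blocks,
$$\operatorname{Tr}\big(E'\otimes E''\,\big|\,(N\otimes V)_\mu\big)=\sum_{\mu'}\operatorname{Tr}(E'|N_{\mu/\mu'})\operatorname{Tr}(E''|V_{\mu'}).$$
Block traces are additive in exact sequences. So, by Theorem 1(b), they are Laurent polynomials for every $N\in\mathcal D$. Thus $\tau_N$ is well defined and depends only on $[N]$.

Rescaling $\mu$ does not change a constant term. Hence, in the convolution algebra $U^*$,
$$\tau_N\operatorname{Tr}_V=\tau_{N\otimes V}=\tau_{V\otimes N}=\operatorname{Tr}_V\tau_N,\tag{22}$$
where the middle equality is Theorem 2(a). The map $\phi\mapsto(\phi\otimes\mathrm{id})(K^{-k}\mathcal R_H(u))$ is an algebra homomorphism on $U^*$. So (22) gives the $T$–$Q$ relations of Theorem 3.

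Every $\tau_N$ is a sum of products $\tau_{M_\theta}\operatorname{Tr}_V$. It remains to show that the $\tau_{M_\theta}$ commute, and we prove more. For $(\alpha_i,\beta_i)\in\mathbb C^2$, $1\le i\le4$, let $\tau_{ij}=\tau_{ji}$ be the functional $\tau_{M_\theta}$ with
$$\xi=\alpha_i\alpha_j,\qquad\eta=\beta_i\beta_j,\qquad z=\alpha_i\beta_i,\qquad z'=\alpha_j\beta_j .$$
Every solution of $zz'=\xi\eta$ has this form.

**Proposition 9.** The product $\tau_{12}\tau_{34}$ is invariant under all permutations of $1,2,3,4$.

*Proof.* It suffices to prove $\tau_{12}\tau_{34}=\tau_{13}\tau_{24}$. First take integers $n_1<n_2<n_3<n_4$, and put
$$\alpha_i=\sqrt{-1}\,q^{n_i-1/2},\qquad\beta_i=-\sqrt{-1}\,q^{n_i+1/2},\qquad W_{ij}=W(p^{n_i},p^{n_j}).$$
By (9), $\operatorname{Tr}_{W_{ij}}(E)$ is the sum of $\langle\mu|E|\mu\rangle$ over $n_j-n_i$ weights in geometric progression. Summing each power of $\mu$ separately gives
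$$\operatorname{Tr}_{W_{ij}}(E)=(n_j-n_i)\,\tau_{ij}(E)+\big(\text{a Laurent polynomial in }q^{n_i/2},q^{n_j/2}\big).$$
The coefficient $\tau_{ij}(E)$ is also such a Laurent polynomial.

Formula (21) with $F(t)=W(p^{n_1},t)$ gives
$$W_{13}W_{24}=W_{12}W_{34}+W_{14}W_{23}.$$
Take the trace of any $E\in U$ on both sides. The monomials in the $n_i$ and $q^{\pm n_i/2}$ are linearly independent as functions on the cone $n_1<\dots<n_4$, because $q$ is not a root of unity. So we may compare the coefficients of $n_1n_4$. This gives $\tau_{13}\tau_{24}=\tau_{12}\tau_{34}$ at these parameter values.

For $\zeta\in\mathbb C^\times$, let $\varepsilon_\zeta$ be the character $K\mapsto\zeta$, $e_0,e_1\mapsto0$. Tensoring $M_\theta$ with it, on either side, rescales $s$ and replaces $(\xi,\eta)$ by $(\zeta^{-2}\xi,\zeta^2\eta)$. So $\varepsilon_\zeta$ commutes with all the $\tau_{ij}$. Replacing one pair $(\alpha_i,\beta_i)$ by $(\zeta^{-2}\alpha_i,\zeta^2\beta_i)$ multiplies both sides of our identity by $\varepsilon_\zeta$.

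The identity therefore holds whenever $\alpha_i\beta_i=p^{n_i}$ with $n_1<\dots<n_4$. This set is Zariski dense in $\mathbb C^8$, and both sides are polynomial when evaluated on any $E$. ∎

In particular $\tau_{12}\tau_{34}=\tau_{34}\tau_{12}$, which completes the proof of Theorem 3.

## 8. The six-vertex model

Let $H=V_{w_1}\otimes\dots\otimes V_{w_\ell}$ and $u_i=1/w_i$. Let $H_m$ be the subspace of weight $q^{m/2}$. Define matrices on $H$, polynomial in $\xi,\eta,z,z'$ and the $u_i$, by
$$\langle\mu|L_\theta(u_\ell)\cdots L_\theta(u_1)|\mu\rangle=\sum_k\mu^k\,\mathbf Q_\theta^{(k)},\qquad\mathbf T^{(k)}(z)=\operatorname{Tr}_{V_z}\big(K^{-k}L_z(u_\ell)\cdots L_z(u_1)\big).$$
Let $\mathbf B_m(z)$ be the restriction of $\mathbf Q_\theta^{(-m)}$ to $H_m$ for $\xi=\eta=z'=0$. For the homogeneous chain, [RW, §5] identifies this matrix, up to normalization, with Baxter's explicit formula [Ba, (101)].

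**Corollary 10.** For fixed $k$, all the matrices $\mathbf Q_\theta^{(k)}$ and $\mathbf T^{(k)}(w)$ commute. For $z\neq0$,
$$\mathbf T^{(k)}(z)\,\mathbf Q^{(k)}_\theta=\prod_{i=1}^{\ell}(1-zu_i)\;\mathbf Q^{(k)}_{\theta^+}+\prod_{i=1}^{\ell}(1-pzu_i)\;\mathbf Q^{(k)}_{\theta^-}.\tag{23}$$
For every $\theta$ and $m$,
$$\mathbf Q_\theta^{(-m)}\big|_{H_m}=\mathbf B_m(z)\,\mathbf B_m(z').\tag{24}$$

*Proof.* Let $g\in1+u\mathbb C[[u]]$ be the unique solution of $g(u)g(pu)=1-pu$. Comparing quantum determinants gives $L_\theta(u)=g(zu)g(z'u)L(u)$ on $M_\theta$, and $L_z(u)=g(zu/p)g(pzu)L(u)$ on $V_z$. So Theorem 3 and (1) give commutativity and (23), with $uu_i$ in place of $u_i$. These identities are polynomial in $u$, and we may set $u=1$.

For (24), apply Proposition 9 with $(\alpha_3,\beta_3)=(\alpha_4,\beta_4)=(0,0)$. The normalizing factors on the two sides of $\tau_{12}\tau_{34}=\tau_{13}\tau_{24}$ agree. When $\xi=\eta=z=z'=0$, the matrix (8) is triangular with diagonal $K^{-1},K$. So the operator attached to $\tau_{34}$ is the identity on $H_m$. ∎

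Up to normalization, the operator of [RW] is the formal sum
$$\sum_ks^k\,\delta(q^k)\,\mathbf Q_\theta^{(k)},\qquad \delta(x)=\sum_{j\in\mathbb Z}x^j .$$
For $k\ne0$, (23) and the formal rule $q^k\delta(q^k)=\delta(q^k)$ give their $T$–$Q$ relation term by term. For $k=0$, (23) says that the coefficient of the divergent constant $\delta(q^0)$ satisfies that relation on its own. So this constant may be given any value, as conjectured in [RW, §4.3].

The failure of commutativity observed in [RW, §4.4] comes entirely from adding terms with different $k$. The constant term $\mathbf Q^{(0)}_\theta$ is a commuting $Q$-operator for the periodic chain at all parameter values, and its central block is $\mathbf B_0(z)\mathbf B_0(z')$.
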